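\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Blaschke--Santal\'o diagrams in arbitrary dimension]{Blaschke--Santal\'o diagrams for the four classical radii in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40; Secondary 52A20}
\keywords{Inradius, width, diameter, circumradius, Blaschke--Santal\'o diagram, isosceles simplices}

\begin{abstract}
We prove the best possible lower bounds for the inradius $r$ and the width $w$ of a convex body in $\R^n$ in terms of its diameter $D$ and circumradius $R$. They complete the $(r,D,R)$- and $(w,D,R)$-diagrams in every dimension. For all four radii and $n\ge3$, we determine the whole lower boundary of the diagram. We also show that eight explicit inequalities describe the diagram exactly for $r\ge R/(2\sqrt{n-1}-1)$, and up to a set of volume $O(n^{-3/2})$ overall.
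\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\CK^n$ be the family of \emph{convex bodies} in Euclidean $n$-space, that is, compact convex sets with more than one point. For $K\in\CK^n$, the \emph{inradius} $r(K)$ is the largest radius of a ball in $K$, and the \emph{circumradius} $R(K)$ is the least radius of a ball containing $K$. The \emph{width} $w(K)$ and the \emph{diameter} $D(K)$ are the minimum and the maximum distance between two parallel hyperplanes supporting $K$ from opposite sides.

Which quadruples $(r,w,D,R)$ are the radii of a convex body? One answers such a question by giving a \emph{complete system of inequalities}: a list of valid inequalities, every solution of which is attained by some body.

\medskip

Problems of this kind go back to Blaschke \cite{Bl}. In the plane, Santal\'o \cite{Sa} settled the triple $(r,D,R)$, and Hern\'andez Cifre and Segura Gomis \cite{HC,HCS} settled the three triples involving $w$. Brandenberg and Gonz\'alez Merino \cite{BG} then gave a complete system of nine inequalities for all four radii in $\CK^2$.

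Much less is known in higher dimensions. Dekster \cite{De} bounded $r$ from below in terms of $D$ and $R$ and asked for the best possible bound. Brandenberg, Gonz\'alez Merino and Runge \cite{BGR1} found it for $n=3$, and so completed the $(r,D,R)$-diagram of $\CK^3$. In \cite{BGR2} they show that in any normed space the least inradius is attained by a simplex or a lower-dimensional set. They list the corresponding inequality as unknown in Euclidean spaces of dimension $n\ge4$. We know of no complete system for $(w,D,R)$ or $(r,w,D,R)$ in $\CK^n$ for any $n\ge3$.

Here we give complete systems for $(r,D,R)$ and $(w,D,R)$ in every dimension, and we extend the four-radii diagram of \cite{BG} to all $n\ge3$. This extension falls short of a full description in one respect: a part of the upper boundary, where $r/R$ is small, remains undetermined. Theorem \ref{thm:complete} delimits that part, and Section \ref{s:final} discusses it.

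\medskip

We write $\B$ for the unit ball, $|\cdot|$ for the norm, $h_K$ for the support function of $K$, $e^i$ for the standard unit vectors and $\one$ for the all-ones vector. The constants of Jung and Steinhagen are
\[
j_n=\sqrt{\frac{2(n+1)}n},\qquad
s_n=\begin{cases}2\sqrt n,& n\text{ odd},\\ 2(n+1)/\sqrt{n+2},& n\text{ even}.\end{cases}
\]
Note that $2\sqrt n\le s_n\le\min\{n+1,2\sqrt{n+1}\}$. We put $\chi=1$ if $n$ is even and $\chi=0$ if $n$ is odd. Following \cite{BGR2}, an $n$-simplex is called \emph{isosceles} if at most one of its edges is shorter than its diameter. All four radii are monotone under inclusion and continuous in the Hausdorff metric.

We need two known propositions. For parts a) and b) of the first see \cite{BF,BK}; part c) is due to Scott \cite{Sc}.

\begin{prop}\label{prop:known}
Let $K\in\CK^n$.
\begin{enumerate}[a)]
\item If $K\subset\B$, then $R(K)=1$ if and only if there are affinely independent unit vectors $p^0,\dots,p^k\in K$ and $\lambda_i>0$ with $\sum\lambda_i=1$ and $\sum\lambda_ip^i=0$.
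\item A ball of positive radius in $K$ is an inball if and only if $0$ is in the convex hull of its outer normals at the points where it touches the boundary of $K$.
\item There is a body $C\supset K$ with $w(C)=D(C)=D(K)$ and $R(C)=R(K)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:simplex}
Let $S=\conv\{p^0,\dots,p^n\}$ be an $n$-simplex, and let $g^i$ be the gradient of its $i$-th barycentric coordinate. For $\emptyset\ne I\subsetneq\{0,\dots,n\}$ let $H_I$ be the distance between $\aff\{p^i:i\in I\}$ and $\aff\{p^i:i\notin I\}$. Then
\[
\frac1{H_I}=\Big|\sum_{i\in I}g^i\Big|,\qquad \frac1{r(S)}=\sum_{i=0}^n\frac1{H_{\{i\}}},\qquad w(S)=\min_IH_I .
\]
\end{prop}

The second formula says that the barycentric coordinates of the incenter sum to $1$. The third holds because $S-S=\{z:\sum_{i\in I}z^Tg^i\le1\text{ for all }I\}$.

\medskip

Section \ref{s:ideas} provides two general tools, and Section \ref{s:main} states the results. The bodies on the boundary of the diagram are constructed in Section \ref{s:skeleton}. The main results are proved in Section \ref{s:proofs}.

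\section{Main ideas for describing the diagram}\label{s:ideas}

As in \cite{BG}, the diagram is the image of $\CK^n$ under
\[
f(K)=\left(\frac{r(K)}{R(K)},\frac{w(K)}{2R(K)},\frac{D(K)}{2R(K)}\right),
\]
and it suffices to consider bodies with circumball $\B$. For given $r$ and $D$, the least possible width defines the \emph{lower boundary} and the largest defines the \emph{upper boundary}.

The first tool is to use squared edge lengths as coordinates on the space of simplices. Rivin \cite{Ri} combined concavity and symmetrization in these coordinates to study volumes. We do the same for radii.

\begin{lem}\label{lem:concave}
The vectors $d=(|p^i-p^j|^2)_{i<j}$ of $n$-simplices $\conv\{p^0,\dots,p^n\}$ form a convex set, on which the inradius and the width are concave functions.
\end{lem}

\begin{proof}
If $\sum y_i=0$, then $|\sum y_ip^i|^2=-\sum_{i<j}d_{ij}y_iy_j$. The vectors $d$ in question are those for which this form is positive definite on $\one^\perp$, so they form a convex set. Moreover,
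\[
H_I^2=\min\Big\{-\sum_{i<j}d_{ij}y_iy_j:\ \sum_{i\in I}y_i=1,\ \sum_{i\notin I}y_i=-1\Big\}
\]
is a minimum of linear functions of $d$. Hence $H_I$ is concave. The minimum and the harmonic mean of positive concave functions are concave, so Proposition \ref{prop:simplex} gives the claim.
\end{proof}

The second tool fills the space between the two boundaries. Fix $D\le2$ and $0\le r\le D-1$. Call a pair $(L,G)$ of convex bodies \emph{admissible} if
\[
L\subset G\subset\B,\qquad R(L)=1,\qquad D(L)\le D\le D(G),\qquad r(G)\le r .
\]
Put $M_t=(1-t)L+tG$. A \emph{realization} of the pair is a body $K=\conv(M_t\cup\rho\B)$, where $t\in[0,1]$ and $\rho\in[0,r]$ satisfy $D(M_t)=D$ and $r(K)=r$. Since $1+\rho\le D$, every realization satisfies
\begin{equation}\label{eq:realization}
R(K)=1,\qquad D(K)=D,\qquad L\subset K\subset\conv(G\cup r\B).
\end{equation}

\begin{lem}\label{lem:fill}
Every admissible pair has a realization. The widths of all realizations along a continuous path of admissible pairs form an interval.
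\end{lem}

\begin{proof}
Let $X$ be compact and connected. Let $F:X\times[a,b]\to\R$ be continuous and non-decreasing in the second variable, with $F(\cdot,a)\le c\le F(\cdot,b)$. Then $F^{-1}(c)$ is compact and its fibres over $X$ are non-empty intervals. It is therefore connected, since a partition into two closed sets would induce such a partition of $X$.

Apply this first to $D(M_t)$, with $X$ the parameter interval of the path and $c=D$. Apply it again to $r(\conv(M_t\cup\rho\B))$, with $X$ the level set just obtained and $c=r$. This is allowed, since $0\in M_t\subset G$ gives a value at most $r$ for $\rho=0$, while $\rho=r$ gives a value at least $r$. So the realizations form a connected family, on which the width is continuous.
\end{proof}

\section{Main inequalities}\label{s:main}

Six of our eight inequalities are classical; see \cite{BG,Ju,St}.

\begin{prop}\label{prop:classical}
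The radii of every $K\in\CK^n$ satisfy
\begin{align}
2r&\le w,\tag{$lb_1$}\label{lb1}\\
D&\le 2R,\tag{$ib_1$}\label{ib1}\\
r+R&\le D,\tag{$ib_2$}\label{ib2}\\
j_nR&\le D,\tag{$ib_3$}\label{ib3}\\
w&\le r+R,\tag{$ub_1$}\label{ub1}\\
w&\le s_nr.\tag{$ub_S$}\label{ubS}
\end{align}
\end{prop}

For $n\ge2$ and $j_nR\le D<j_{n-1}R$ define
\begin{align*}
r_n(D,R)&=D^2\left(2(n-1)R+\sqrt{2n}\;\frac{2(n-1)R^2-(n-2)D^2}{\sqrt{2nR^2-(n-1)D^2}}\right)^{-1},\\
w_n(D,R)&=\sqrt2\,D\left(n+\frac{D^2-2R^2}{2nR^2-(n-1)D^2}-\chi\,\frac{D^2-2R^2}{D^2}\right)^{-1/2}.
\end{align*}
For $D\ge j_{n-1}R$ put $r_n(D,R)=w_n(D,R)=0$. We omit the second argument when $R=1$.

\begin{thm}\label{thm:ineq}
Let $n\ge2$. The radii of every $K\in\CK^n$ satisfy
\begin{align}
r&\ge r_n(D,R),\tag{$ib_4$}\label{ib4}\\
w&\ge w_n(D,R).\tag{$lb_2$}\label{lb2}
\end{align}
Suppose that $D<j_{n-1}R$. Then equality holds in \eqref{ib4} if and only if $K$ is an isosceles simplex. It holds in \eqref{lb2} if and only if $K$ contains an isosceles simplex with the same width, diameter and circumradius.
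\end{thm}

\begin{rem}
For $n=2$ these are the inequalities of \cite{Sa} and \cite{HCS}, and for $n=3$ inequality \eqref{ib4} is that of \cite{BGR1}. The first new case of \eqref{lb2} reads $(16R^2-5D^2)\,w^2\ge4D^2(3R^2-D^2)$ for $K\in\CK^3$ with $D<\sqrt3R$.
\end{rem}

\begin{cor}\label{cor:triples}
For every $n\ge2$, the following are complete systems for $(r,D,R)$ and for $(w,D,R)$ in $\CK^n$, respectively:
\begin{enumerate}[a)]
\item $j_nR\le D\le2R$ and $r_n(D,R)\le r\le D-R$;
\item $j_nR\le D\le2R$ and $w_n(D,R)\le w\le D$.
\end{enumerate}
\end{cor}

The lower boundary of the planar diagram has a third facet, called $(lb_3)$ in \cite{BG}, which involves all four radii. It has no counterpart in any higher dimension.

\begin{thm}\label{thm:lower}
Let $n\ge3$, and let $(r,D,R)$ with $R>0$ satisfy the system in Corollary \ref{cor:triples} a). The least width of a body in $\CK^n$ with these three radii is $\max\{2r,w_n(D,R)\}$.
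\end{thm}

\begin{thm}\label{thm:complete}
Let $n\ge3$, and let $(r,w,D,R)$ with $R>0$ satisfy the eight inequalities of Proposition \ref{prop:classical} and Theorem \ref{thm:ineq}. Then these numbers are the radii of some $K\in\CK^n$, provided that
\begin{enumerate}[a)]
\item $D^2\le2R(R+r)$, or
\item $(n-1)r\ge R$ and $w\le s_{n-1}r$.
\end{enumerate}
\end{thm}

Condition a) covers the whole facet $D=j_nR$, because there \eqref{ib4} reads $r\ge R/n$.

\begin{cor}\label{cor:complete}
Let $n\ge3$.
\begin{enumerate}[a)]
\item The eight inequalities form a complete system in the range $r\ge R/(s_{n-1}-1)$.
\item The subset of $[0,1]^3$ that they define contains $f(\CK^n)$ and exceeds it by a set of volume $O(n^{-3/2})$.
\item Positive numbers $r,w,D,R$ are the radii of a convex body in some dimension if and only if $2r\le w\le r+R\le D\le2R$ and $D>\sqrt2R$.
\end{enumerate}
\end{cor}

\section{The skeleton of the diagram}\label{s:skeleton}

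Throughout this section $R=1$.

\subsection{The edge of isosceles simplices}\label{ss:iso}

Let $n\ge2$ and $j_n\le D\le j_{n-1}$. Put
\begin{equation}\label{eq:param}
m=\frac{D^2}{D^2-2},\qquad \tau=m-n\in[0,1],\qquad \varepsilon=\frac{1-\tau}{1+\tau},
\end{equation}
so that $2/D^2=1-1/m$. Let $A$ be the identity matrix indexed by $0,\dots,n$, modified by setting $A_{01}=A_{10}=\varepsilon$. The vector $\mu=(\frac{1+\tau}2,\frac{1+\tau}2,1,\dots,1)^T$ satisfies $A\mu=\one$ and $\one^T\mu=m$.

By the Cauchy--Schwarz inequality for $A$, the matrix $\frac{D^2}2(A-\frac1m\one\one^T)$ is positive semidefinite. It has unit diagonal and annihilates $\mu$. Hence it is the Gram matrix of unit vectors $p^0,\dots,p^n\in\R^n$ with $\sum\mu_ip^i=0$. We choose them to depend continuously on $D$ and put $T_D=\conv\{p^0,\dots,p^n\}$.

The circumball of $T_D$ is $\B$. We have $|p^0-p^1|^2=(1-\varepsilon)D^2$, and all other edges have length $D$. For $\tau>0$, $T_D$ is an isosceles simplex, and up to similarity every isosceles simplex arises in this way. The family starts at a regular $n$-simplex $S_n=T_{j_n}$ and ends at a regular $(n-1)$-simplex $S_{n-1}=T_{j_{n-1}}$.

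Let $\tau>0$, and let $\varphi$ be the affine function with prescribed values $\varphi(p^i)=\sigma_i$. Then $\varphi(0)=\mu^T\sigma/m$. Write $\nabla\varphi=\sum y_ip^i$ with $\one^Ty=0$. The vector $\eta=\sigma-\varphi(0)\one$ equals $\frac{D^2}2Ay$, and $|\nabla\varphi|^2=y^T\eta=\frac2{D^2}\eta^TA^{-1}\eta$. Therefore
\begin{equation}\label{eq:Q}
\begin{gathered}
|\nabla\varphi|^2=\frac2{D^2}\,Q(\sigma),\qquad\text{where}\\
Q(\sigma)=\frac{1+\tau}4(\sigma_0+\sigma_1)^2+\frac{1+\tau}{4\tau}(\sigma_0-\sigma_1)^2+\sum_{i\ge2}\sigma_i^2-\frac{(\mu^T\sigma)^2}m .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:radii}
If $j_n\le D<j_{n-1}$, then $r(T_D)=r_n(D)$ and $w(T_D)=w_n(D)$.
\end{lem}

\begin{proof}
We have $Q(e^i)=1-1/m$ for $i\ge2$, and $Q(e^0)=Q(e^1)=n(1+\tau)^2/(4\tau m)$. Proposition \ref{prop:simplex} gives
\[
\frac1{r(T_D)}=\frac2{D^2}\left(n-1+(1+\tau)\sqrt{\frac n{\tau(m-1)}}\right),
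\]
which equals $1/r_n(D)$ by \eqref{eq:param}.

By the same proposition, $2D^2/w(T_D)^2$ is the maximum of $Q$ over $\{\pm1\}^{n+1}$. If $\sigma_0=-\sigma_1$, then $Q(\sigma)=n+1/\tau-(\sum_{i\ge2}\sigma_i)^2/m$, whose maximum is $n+1/\tau-\chi/m$. If $\sigma_0=\sigma_1$, then $\mu^T\sigma$ differs from $\pm(1+\tau)$ by an integer of the same parity as $n-1$. So $|\mu^T\sigma|\ge\chi\tau$, and since $m\ge2$,
\[
Q(\sigma)\le n+\tau-\chi\tau^2/m\le n+1-\chi/m .
\]
Hence $2D^2/w(T_D)^2=n+1/\tau-\chi/m$, that is, $w(T_D)=w_n(D)$.
\end{proof}

\subsection{The lower facets}

We add a ball to $T_D$. In odd dimensions it can be centered at the origin. In even dimensions the thinnest slab containing $T_D$ is not symmetric about the origin, and we have to move both the ball and the slab.

\begin{lem}\label{lem:lower}
Let $n\ge3$, $j_n\le D<j_{n-1}$ and $r_n(D)\le r\le D-1$. There is a body $K^-$ with $T_D\subset K^-\subset\B$, diameter $D$, inradius $r$ and width $\max\{2r,w_n(D)\}$.
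\end{lem}

\begin{proof}
Let $k=\lfloor(n+1)/2\rfloor$ and $\theta\in[0,\chi]$. Let $\sigma\in\R^{n+1}$ consist of $k$ consecutive pairs $(1,-1)$, followed by the entry $-\theta$ if $n$ is even. Then $\mu^T\sigma=-\theta$ and
\[
X:=Q(\sigma)=\ell+\theta^2(1-1/m),\qquad\text{where}\quad \ell=2k-1+1/\tau\ge\max\{4,m-1\}.
\]
Put $\varrho=\varrho(\theta)=D/\sqrt{2X}$ and $\gamma=\varrho\theta/m$. By \eqref{eq:Q} there is a unit vector $v$ with $v^Tp^i=\gamma+\varrho\sigma_i$ for all $i$. So $T_D$ and the ball $\gamma v+\varrho\B$ lie in a common slab of width $2\varrho$. The ball lies in $\B$, because $\gamma+\varrho=v^Tp^0\le1$. Also $2\varrho\le|p^0-p^1|\le D$.

We claim that $|p^i-\gamma v|\le D-\varrho$ for all $i$. Since $|p^i-\gamma v|^2\le1+2\gamma\varrho-\gamma^2$, it suffices to show that $1+2\gamma\varrho-\gamma^2\le(D-\varrho)^2$. Divide by $\varrho^2$ and use $1/\varrho^2=X(1-1/m)$. The inequality becomes
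\begin{equation}\label{eq:shift}
\ell\Big(1+\frac1m\Big)+\theta^2-\frac{2\theta}m+1-2\sqrt{2X}\ \ge\ 0 .
\end{equation}
We have $2\sqrt{2X}\le(X+4)/\sqrt2\le(\ell+\theta^2+4)/\sqrt2$. Put $\kappa=1-1/\sqrt2$, so that $\kappa\theta^2-2\theta/m\ge-1/(\kappa m^2)$. The left side of \eqref{eq:shift} is then at least
\[
4\kappa+1-2\sqrt2+\Big(\frac\ell m-\frac1{\kappa m^2}\Big).
\]
The bracket is at least $4/5-1/(25\kappa)$. For $m\ge5$ this follows from $\ell\ge m-1$. For $3<m\le5$ it follows from $\ell\ge4$, because $4/m-1/(\kappa m^2)$ decreases there. The total is at least $(143-101\sqrt2)/25$, which is positive as $143^2=20449>20402=2\cdot101^2$. This proves the claim.

Consequently $K_\theta=\conv(T_D\cup(\gamma v+\varrho\B))$ has diameter $D$, inradius $\varrho(\theta)$ and width $2\varrho(\theta)$. Since $\varrho(\chi)=w_n(D)/2$, this settles the range $w_n(D)/2\le r\le\varrho(0)$.

For $\varrho(0)\le r\le D-1$ take $\conv(T_D\cup r\B)$, which has width $2r$ by the case $\theta=0$. For $r_n(D)\le r\le w_n(D)/2$ take a suitable body $(1-t)T_D+tK_\chi$. All of these lie between $T_D$ and $K_\chi$, so they have width $w_n(D)$ and diameter $D$, and their inradii cover the range.
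\end{proof}

\subsection{The upper facets}

In the plane, the Yamanouti sets attain equality in both \eqref{ub1} and \eqref{ib3}; see \cite{BG,Sa}. We need bodies that play this role in higher dimensions. The idea of treating the positive and negative parts of a vector separately and then projecting along $\one$ comes from the bodies of constant width in \cite{ABNPR,ABPR}. The additional task here is to stay inside a prescribed simplex.

For a polytope $S$ with $0\in S$ and for $r>0$, let
\[
G_r(S)=\{x\in\B: x^Tp\ge-r\text{ for all }p\in S\}.
\]
This set is the polar of $\conv(\B\cup(-S/r))$, so it depends continuously on $S$. If the vertices of $S$ are unit vectors, then $r(G_r(S))\le r$. Indeed, $c+\rho\B\subset G_r(S)$ gives $c^Tp\ge\rho-r$ for every vertex $p$, and hence for $p=0$.

\begin{lem}\label{lem:yam}
Let $k\ge2$, let $S_k$ be a regular simplex inscribed in the unit ball of $\R^k$, let $1/k\le r\le1/(s_k-1)$, and put $w=s_kr$. There is $Y\in\CK^k$ with $S_k\subset Y\subset G_r(S_k)$, $w(Y)\ge w$, and
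\begin{equation}\label{eq:squares}
h_Y(\xi)^2+h_Y(-\xi)^2\le1+1/k\qquad\text{for all unit vectors }\xi .
\end{equation}
\end{lem}

\begin{proof}
Put $N=k+1$ and $\alpha=\sqrt{N/k}$. From the hypothesis and $s_k\ge2\sqrt k$ we get
\begin{equation}\label{eq:wsmall}
w-1\le r\le1/\sqrt k,\qquad\text{and hence}\qquad w\le\sqrt2\,\alpha .
\end{equation}
Identify $\R^k$ with $\one^\perp\subset\R^N$, and let $\pi$ be the orthogonal projection onto it. We may take $p^i=\alpha\pi(e^i)$ as the vertices of $S_k$. Then $\pi(z)^Tp^i=\alpha(z_i-\bar z)$, where $\bar z$ is the mean of the coordinates of $z$. Write $z=z^+-z^-$ for the decomposition into positive and negative parts.

\emph{Two estimates.} For a unit vector $v\in\one^\perp$ put $t=|v^+|$, $u=v^+/t$ and $q=\one^Tu\ge1$. Let $j$ be the number of positive coordinates of $v$. The coordinates of $v^+$ and those of $v^-$ both sum to $tq$. By the Cauchy--Schwarz inequality,
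\[
t^2\ge\frac{(tq)^2}j,\qquad 1-t^2\ge\frac{(tq)^2}{N-j}.
\]
Adding these gives $(tq)^2\le j(N-j)/N\le kN/s_k^2$. The first also says $j\ge q^2$, so the second gives $t^2\le1-q^2/N$, that is, $\alpha^2t^2\le1-(q^2-1)/k$. We conclude that
\begin{equation}\label{eq:two}
\frac{\alpha wtq}N\le r,\qquad \alpha t\le1-\frac{q-1}k\le1 .
\end{equation}

\emph{The body.} For each unit vector $v\in\one^\perp$ with $|v^+|\ge|v^-|$ define
\[
x=\min\{wt,\alpha\}\,u,\qquad y=x-wv=wv^--\max\{wt-\alpha,0\}\,u .
\]
Let $Z$ consist of all these points $x,y$ and the points $\alpha e^i$. Let $Y$ be the closed convex hull of $\pi(Z)$. Then $Y$ contains $S_k$. It also contains a segment of length $w$ in every direction, so $w(Y)\ge w$.

\emph{The linear constraints.} We show that $\pi(z)^Tp^i\ge-r$ for all $z\in Z$ and all $i$. For $z=\alpha e^j$ this follows from $r\ge1/k$. We have $\bar x=\bar y\le wtq/N$, so the first estimate in \eqref{eq:two} handles $x$, and also $y$ when $wt\le\alpha$. If $wt>\alpha$, then $w>1$, $y_i\ge-(wt-\alpha)$ and $\bar y=\alpha q/N$. By \eqref{eq:two} and \eqref{eq:wsmall},
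\[
-\pi(y)^Tp^i\le\alpha(wt-\alpha)+\frac qk=w\alpha t-1+\frac{q-1}k\le w-1\le r .
\]

\emph{The support function.} Every $z\in Z$ satisfies one of the conditions
\[
\text{(i)}\ \ z^-=0\text{ and }|z|\le\alpha,\qquad\qquad\text{(ii)}\ \ |z^+|^2+(|z^-|+\alpha)^2=w^2 .
\]
In both cases $|z^+|+|z^-|\le\alpha$; in case (ii) this uses $\sqrt2w\le2\alpha$. Let $\xi\in\one^\perp$ be a unit vector, and put $a=\alpha|\xi^+|$ and $b=\alpha|\xi^-|$. Replacing $\xi$ by $-\xi$ if necessary, we assume $a\ge b$. Then $a^2+b^2=\alpha^2$, and $w/2\le a\le1$ by \eqref{eq:wsmall} and \eqref{eq:two}. Now
\[
z^T\xi\le|z^+||\xi^+|+|z^-||\xi^-|\le a,\qquad -z^T\xi\le|z^+||\xi^-|+|z^-||\xi^+| .
\]
The last expression is at most $b$ in case (i). In case (ii) it is at most $w-a$, by the Cauchy--Schwarz inequality. Thus
\[
0\le h_Y(\xi)\le a,\qquad 0\le h_Y(-\xi)\le\max\{b,w-a\}\le a .
\]
In particular $Y\subset\B$, and so $Y\subset G_r(S_k)$. If $w-a\le b$, then \eqref{eq:squares} is immediate. Otherwise $w>a+b>1$. Since $a^2+(w-a)^2$ increases for $a\ge w/2$, it is at most $1+(w-1)^2\le1+1/k$.
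\end{proof}

\begin{lem}\label{lem:upper}
Let $n\ge3$, $k\in\{n-1,n\}$, $j_k\le D\le2$ and $1/k\le r\le D-1$. There is $L\in\CK^n$ with $S_k\subset L\subset G_r(S_k)$, $D(L)\le D$ and $w(L)\ge\min\{s_kr,1+r\}$.
\end{lem}

\begin{proof}
Put $r_0=1/(s_k-1)$. First let $r\le r_0$, and take $w=s_kr$ and $Y$ from Lemma \ref{lem:yam}. If $k=n$, let $L=Y$. By \eqref{eq:squares}, its diameter is at most $\sqrt{2(1+1/k)}=j_k$.

If $k=n-1$, write $\R^n=\R^k\times\R$ with $S_k\subset\R^k\times\{0\}$, and let
\[
L=\conv\{(x\cos\psi,\tfrac w2\sin\psi):x\in Y,\ |\psi|\le\pi/2\}.
\]
Then $S_k\subset L\subset G_r(S_k)$. For a unit vector $\xi\in\R^k$ and $\beta\in[-\pi/2,\pi/2]$,
\[
h_L(\xi\cos\beta,\sin\beta)=\sqrt{h_Y(\xi)^2\cos^2\beta+\tfrac14w^2\sin^2\beta}.
\]
By the triangle inequality in $\R^2$, the values of $h_L$ in two opposite directions sum to at least $w$. By \eqref{eq:squares} and \eqref{eq:wsmall}, their squares sum to at most $1+1/k$. Hence $w(L)\ge w$ and $D(L)\le j_k$.

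Now let $r_0<r\le D-1$, and let $L_0$ be the body just constructed for $r_0$. As in \cite[Section 2]{BG}, we interpolate with a body of constant width. For a vertex $p$ of $S_k$ and a suitable $t\in[0,1]$, the body $\conv(S_k\cup\{-tp\})$ has diameter $D$. Proposition \ref{prop:known} c) then gives a body $C$ of constant width $D$ with $S_k\subset C\subset\B$. It satisfies $h_C(-p)=D-1$ for every vertex $p$ of $S_k$.

Write $r=(1-\lambda)r_0+\lambda(D-1)$ and put $L=(1-\lambda)L_0+\lambda C$. Then $S_k\subset L\subset G_r(S_k)$ and $D(L)\le D$. Finally, $w(L)\ge(1-\lambda)(1+r_0)+\lambda D=1+r$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We keep the normalization $R=1$. The following lemma bounds the total amount by which the edges of an inscribed simplex can fall short of the diameter.

\begin{lem}\label{lem:deficit}
Let $n\ge2$, let $K\in\CK^n$ have circumball $\B$ and diameter $D<j_{n-1}$, and define $m,\tau,\varepsilon$ by \eqref{eq:param}. Then $K$ contains an $n$-simplex $S=\conv\{x^0,\dots,x^n\}$ for which the numbers $E_{ij}=1-|x^i-x^j|^2/D^2\ge0$, $i\ne j$, satisfy
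\[
\sum_{i<j}E_{ij}\le\varepsilon .
\]
If equality holds, then $S$ is congruent to $T_D$.
\end{lem}

\begin{proof}
Take unit vectors $x^0,\dots,x^k\in K$ and weights $\lambda_i>0$ from Proposition \ref{prop:known} a). For each $i$ we have $\sum_j\lambda_j|x^i-x^j|^2=2$. With $\nu_i=m\lambda_i$ and $1-2/D^2=1/m$, this reads
\begin{equation}\label{eq:balance}
1-\nu_i=\sum_{j\ne i}E_{ij}\nu_j .
\end{equation}
So $\nu_i\le1$ for all $i$. As $\sum\nu_i=m>n$, we must have $k=n$.

The numbers $1-\nu_i$ are non-negative and sum to $1-\tau$. Hence $\nu_i+\nu_j\ge1+\tau$ whenever $i\ne j$. Summing \eqref{eq:balance} over $i$ yields
\[
1-\tau=\sum_{i<j}E_{ij}(\nu_i+\nu_j)\ge(1+\tau)\sum_{i<j}E_{ij},
\]
which is the inequality claimed.

Suppose that equality holds. If $\varepsilon=0$, then $S$ is regular with edge length $D$. Otherwise some $E_{ij}$ is positive, and then $\nu_i+\nu_j=1+\tau$. This forces $\nu_l=1$ for all $l\notin\{i,j\}$. By \eqref{eq:balance}, every edge at such a vertex $x^l$ has length $D$, and so $E_{ij}=\varepsilon$.
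\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
We may assume that $D<j_{n-1}$. Take $S\subset K$ from Lemma \ref{lem:deficit}, and let $\Phi$ be the inradius or the width. We show that $\Phi(S)\ge\Phi(T_D)$, with equality only if $S$ is congruent to $T_D$. For $\varepsilon=0$ the two simplices are congruent, so let $\varepsilon>0$.

Let $d^{ij}$ be the vector of squared edge lengths of $T_D$, relabelled so that the short edge is $ij$. Let $d^*$ be that of the regular simplex with edge length $D$. By Lemma \ref{lem:deficit}, the vector of $S$ is the convex combination
\[
\sum_{i<j}\frac{E_{ij}}\varepsilon\,d^{ij}+\Big(1-\sum_{i<j}\frac{E_{ij}}\varepsilon\Big)d^* .
\]
The average of the $d^{ij}$ belongs to a regular simplex with edge length less than $D$. Lemma \ref{lem:concave} therefore gives $\Phi(d^*)>\Phi(T_D)$. A second application gives $\Phi(S)\ge\Phi(T_D)$. This inequality is strict unless $\sum_{i<j}E_{ij}=\varepsilon$, in which case $S$ is congruent to $T_D$.

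Since $\Phi(K)\ge\Phi(S)$, Lemma \ref{lem:radii} now yields both inequalities and the equality case of \eqref{lb2}. If equality holds in \eqref{ib4}, then the inball of $S$ is an inball of $K$. By Proposition \ref{prop:known} b), all $n+1$ facet hyperplanes of $S$ must support $K$, so $K=S$. The converse is Lemma \ref{lem:radii}.
\end{proof}

For $j_{n-1}\le D\le2$ we extend the notation $T_D$. Fix a vertex $p$ of $S_{n-1}$ and let $T_D=\conv(S_{n-1}\cup\{-tp\})$, with $t\in[0,1]$ chosen so that the diameter is $D$. This body lies in a hyperplane through $0$. Thus $r(T_D)=r_n(D)$ and $w(T_D)=w_n(D)$ hold for all $D\in[j_n,2]$.

\begin{proof}[Proof of Corollary \ref{cor:triples}]
The inequalities are valid by Proposition \ref{prop:classical} and Theorem \ref{thm:ineq}. Given $D\in[j_n,2]$, let $C\supset T_D$ be as in Proposition \ref{prop:known} c). Then $w(C)=D$, and $r(C)=D-1$ by \eqref{ib2} and \eqref{ub1}. All bodies $(1-t)T_D+tC$, $t\in[0,1]$, have diameter $D$ and circumradius $1$. By continuity, their inradii cover $[r_n(D),D-1]$ and their widths cover $[w_n(D),D]$.
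\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{lb1} and \eqref{lb2}, no smaller width is possible. For $D<j_{n-1}$ the bound is attained by Lemma \ref{lem:lower}. For $D\ge j_{n-1}$ it is attained by $\conv(T_D\cup r\B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
If b) holds and $D<j_{n-1}$, then $D^2<2+2/(n-1)\le2+2r$, so a) holds. We may therefore assume that either a) holds, in which case we put $k=n$, or b) holds with $D\ge j_{n-1}$, in which case we put $k=n-1$. In both cases
\[
j_k\le D,\qquad 1/k\le r\le D-1,\qquad w\le\min\{s_kr,1+r\}.
\]
We construct a path of admissible pairs whose first pair has a realization of width at least $w$, and whose last pair has one of width at most $w$. The theorem then follows from Lemma \ref{lem:fill}. Below, shrinking or enlarging a body always means Minkowski interpolation.

\begin{enumerate}[(i)]
\item Suppose that $k=n$. We claim that $(T_{D'},G_r(T_{D'}))$ is admissible whenever $j_n\le D'\le\min\{D,j_{n-1}\}$. The vertices of $T_{D'}$ satisfy $(p^i)^Tp^j\ge1-D^2/2\ge-r$ by a), so $T_{D'}\subset G_r(T_{D'})$. Along a great circle from $p^0$ to $-p^0$, the function $\min_jx^Tp^j$ goes from a value at least $-r$ to $-1$. So there is a unit vector $x\in G_r(T_{D'})$ with $x^Tp^j=-r$ for some $j$. Then $|x-p^j|^2=2+2r\ge D^2$, which proves the claim.

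If $k=n-1$, the pair $(S_{n-1},G_r(S_{n-1}))$ is admissible. Indeed $r\ge1/(n-1)$, and $G_r(S_{n-1})$ contains both unit normals $\pm z$ of $\aff S_{n-1}$.

\item Start the path at $(L,G_r(S_k))$, with $L$ from Lemma \ref{lem:upper}. By (i) this pair is admissible, and by \eqref{eq:realization} its realizations have width at least $w$. Shrink $L$ to $S_k$. If $k=n$, continue along the pairs in (i) until $D'=\min\{D,j_{n-1}\}$.

\item If $D<j_{n-1}$, we have reached $(T_D,G_r(T_D))$. Shrink the second body to $T_D$. Then enlarge both bodies simultaneously to the body $K^-$ of Lemma \ref{lem:lower}. All these pairs are admissible. The last one is realized by $K^-$, whose width is $\max\{2r,w_n(D)\}\le w$.

\item If $D\ge j_{n-1}$, we have reached $(S_{n-1},G_r(S_{n-1}))$, and $r\ge1/(n-1)$ under either hypothesis. Shrink the second body to $\conv(S_{n-1}\cup\{\pm z\})$. Then rotate the unit vector $z$ until it lies in $\aff S_{n-1}$. During the rotation this double cone has diameter $2$. Before the end position, its sections parallel to $S_{n-1}$ are translates of sets $\lambda S_{n-1}$ with $0\le\lambda\le1$, so its inradius is at most $1/(n-1)\le r$. Thus all pairs are admissible. In the end position both bodies lie in a hyperplane through $0$. By \eqref{eq:realization}, the realizations then have width at most $2r\le w$. \qedhere
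\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
a) In this range $w\le1+r\le s_{n-1}r$, and $(n-1)r\ge1$ because $s_{n-1}\le n$. So Theorem \ref{thm:complete} b) applies.

b) A solution that is not attained satisfies either $r<1/(n-1)$ and $w\le s_nr$, or $r<1/(s_{n-1}-1)$ and $s_{n-1}r<w\le s_nr$. Since $s_n=\Theta(n^{1/2})$ and $s_n-s_{n-1}=O(n^{-1/2})$, both regions have volume $O(n^{-3/2})$.

c) The conditions are necessary by Proposition \ref{prop:classical}. If they hold, then $D\ge j_{n-1}$ and $r\ge1/(s_{n-1}-1)$ for all large $n$. All eight inequalities are then satisfied, and a) applies.
\end{proof}

\section{Final remarks}\label{s:final}

First, the proof of Theorem \ref{thm:ineq} applies to other functionals that are concave in the squared edge lengths. By \cite{Ri}, the $n$-th root of the volume is one of them. So for $D<j_{n-1}R$, isosceles simplices also minimize the volume among bodies of given diameter and circumradius.

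\medskip

Second, we have not determined the upper boundary in the region where both $r<R/(s_{n-1}-1)$ and $D^2>2R(R+r)$. If in addition $r\ge R/(n-1)$, Theorem \ref{thm:complete} shows that the largest width lies between $s_{n-1}r$ and $s_nr$, and these differ by a factor $1+O(1/n)$.

At least one further inequality is needed in this region. For $R=1$, $D<j_{n-1}$ and $r=r_n(D)$, the only possible width is $w_n(D)$, by Theorem \ref{thm:ineq}. But $w_n(D)/r_n(D)\to2$ as $D\to j_{n-1}$, so the eight inequalities allow larger values.

The following example indicates that the missing part is of a different nature. For $0<\psi\le\pi/6$, consider the tetrahedron whose barycentric coordinates have the gradients
\[
g^0,g^1=\Big(\tfrac12,\ \pm\big(\cos\psi-\tfrac{\sqrt3}2\big),\ \pm\sin\psi\Big),\qquad
g^2,g^3=\Big(-\tfrac12,\ \pm\tfrac{\sqrt3}2,\ 0\Big).
\]
It has an edge of length $1/\sin\psi$. By Proposition \ref{prop:simplex}, $w=1$ and $1/r=2+2(2-\sqrt3\cos\psi)^{1/2}$. As $\psi\to0$ we get $r/R\to0$ and $w/r\to2+\sqrt6-\sqrt2$, which exceeds $s_2=3$. The limiting gradients are the sides of the convex quadrilateral of unit diameter and largest perimeter \cite{Ta}. Already for $n=3$, then, the missing boundary is tied to the isodiametric problem for polygons.

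\end{document}
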